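\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prpn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Lip}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\LD}{\mathcal{L}_{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Smooth Fit and Free Boundary Regularity in the Impulse Control of Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study impulse control of $n$-dimensional jump processes without assuming ellipticity. The value function is $C^1$ whenever the noise has infinite variation in every direction, and for L\'evy processes this condition is necessary. If the noise has infinite $4/3$-variation in every direction and the data are smooth, then near the action region the optimal impulse is unique and smooth, and so is the implicit obstacle. This holds for every running cost when the transaction cost satisfies a twist condition, and for generic running costs otherwise, in particular for fixed plus proportional costs. Free boundary regularity follows, for nondegenerate jump diffusions and for stable processes. The threshold $4/3$ is exact: for $\alpha$-stable noise and $n\ge2$, the optimal regularity is $C^{1,\alpha-1}$ if $1<\alpha<4/3$ and $C^{1,\alpha/2}$ if $4/3\le\alpha<2$.
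\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{IMPULSE CONTROL OF JUMP PROCESSES}{SMOOTH FIT AND FREE BOUNDARY REGULARITY}

\section{Introduction}
We study the regularity of the value function, the optimal impulse and the free boundary in the impulse control of an $n$-dimensional jump process whose Brownian part may be degenerate or absent. Between interventions the state follows
\begin{equation}\label{sde}
\dd X_t=b(X_t)\dd t+\sigma(X_t)\dd W_t+\int_{Z_0}j(X_{t-},z)\tilde N(\dd t,\dd z)+\int_{Z_1}j(X_{t-},z)N(\dd t,\dd z).
\end{equation}
The noise consists of a Brownian motion $W$ and an independent Poisson random measure $N$ on $\R_+\times\R^l$, with intensity $\dd t\,\nu(\dd z)$ and compensated version $\tilde N$. The sets $Z_0$ and $Z_1$ split $\R^l$ into small and large jumps. A control $V=(\tau_i,\xi_i)_{i\ge1}$ adds the $\mathcal F_{\tau_i}$-measurable vector $\xi_i$ to the state at the stopping time $\tau_i$, where $\tau_i\uparrow\infty$. The value function is
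\begin{equation}
u(x)=\inf_VJ_x[V],\qquad J_x[V]:=\E_x\Big[\int_0^\infty e^{-rt}f(X_t)\dd t+\sum_ie^{-r\tau_i}B(\xi_i)\Big],
\end{equation}
and dynamic programming leads to the quasi-variational inequality
\begin{equation}\label{QVI}\tag{QVI}
\max\{Au-f,\ u-\M u\}=0,\qquad \M u(x):=\min_{y\in\R^n}\{u(y)+B(y-x)\}.
\end{equation}
Here $A:=r-\LD-I$ and, with $a:=\frac12\sigma\sigma^T$,
\begin{equation}
\begin{split}
\LD\varphi&:=\mathrm{tr}(a\nabla^2\varphi)+b\cdot\nabla\varphi,\\
I\varphi(x)&:=\int_{\R^l}\big(\varphi(x+j(x,z))-\varphi(x)-\nabla\varphi(x)\cdot j(x,z)\mathbf 1_{Z_0}(z)\big)\nu(\dd z).
\end{split}
\end{equation}
It is optimal to wait in the continuation region $\Con:=\{u<\M u\}$. From a point $x$ of the action region $\Act:=\{u=\M u\}$ it is optimal to jump to a minimizer $y$ in (\ref{QVI}), which we call a \emph{target} of $x$. Three questions arise. Is $u$ continuously differentiable, as the principle of smooth fit asserts? Is the target unique, and a smooth function of $x$? Is the free boundary $\partial\Act$ a smooth hypersurface?

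The theory goes back to \cite{BL}, and $u$ was characterized for Feller processes in \cite{R} and for degenerate jump diffusions in \cite{M}. Work on regularity has concentrated on the first question, in the presence of a nondegenerate Brownian part. Diffusions were treated in \cite{CF1} and \cite{GW}, jumps of finite variation in \cite{DGW}, and jumps of infinite variation by Bayraktar, Emmerling and Menaldi \cite{BEM}, who proved that $u\in W^{2,p}_{\mathrm{loc}}(\R^n)$; see \cite{CG} for a finite horizon. In these papers the smoothness comes from the Brownian motion, and the jumps are a perturbation. For degenerate diffusions without jumps, \cite{FFR} gives differentiability along the range of $\sigma$. A sharp smooth fit criterion for L\'evy processes is known for the perpetual American put \cite{AK}.

Much less is known about the other two questions when $n\ge2$. The theory of free boundaries in \cite{C}, \cite{CSS}, \cite{CRS} needs a smooth obstacle. The obstacle $\M u$ is a minimum of functions and usually has kinks, however smooth the data are. The closest result that we know is due to Jain \cite{J}, for diffusions with a purely fixed cost and nonnegative impulses. It applies the classical theory at points near which $\M u$ is constant. We know of no such result for general costs, or even for $B(\xi)=K+c|\xi|$.

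In Section~\ref{sec:fit} we answer the first question. Theorem~\ref{thm:fit} shows that $u\in C^1$ as soon as the noise has infinite variation in every direction, and gives an explicit modulus for $\nabla u$. Theorem~\ref{thm:converse} shows that for L\'evy processes this condition is necessary.

In Section~\ref{sec:action} we show that rougher noise keeps \emph{all} singularities of $\M u$ away from $\Act$. What is needed is infinite $4/3$-variation in every direction. The target is then unique and smooth near $\Act$, provided that a transversality condition holds (Theorem~\ref{thm:simple}). This condition is automatic for the \emph{twisted} costs defined below, such as $K+c|\xi|^q$ with $0<q<1$. For any other cost that is smooth off the origin, including $K+c|\xi|$, it holds for generic $f$ (Theorem~\ref{thm:generic}). Near $\Act$, (\ref{QVI}) thus becomes an ordinary obstacle problem, and in Section~\ref{sec:fb} we deduce the regularity of $\partial\Act$ from \cite{FGS} and \cite{RTW}.

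In Section~\ref{sec:sharp} we prove that the threshold $4/3$ is exact. For $\alpha$-stable noise in dimension $n\ge2$, smooth $f$ and twisted costs, the optimal local regularity of $u$ turns out to be
\begin{equation}\label{table}
\begin{cases}
C^{0,1}&\text{if }0<\alpha<1,\\
C^{1},\text{ with gradient modulus }1/|\log\rho|,&\text{if }\alpha=1,\\
C^{1,\alpha-1}&\text{if }1<\alpha<4/3,\\
C^{1,\alpha/2}&\text{if }4/3\le\alpha<2.
\end{cases}
\end{equation}
The H\"older exponent of $\nabla u$ jumps from $1/3$ to $2/3$ at $\alpha=4/3$, and the first three lines are attained on open sets of running costs. Optimal stopping with a smooth payoff has no such transition: there the answer is $C^{1,\alpha/2}$ for every $\alpha$ \cite{CSS}.

Several ideas are borrowed. The semiconcavity of $u$, and the fact that targets lie in $\Con$, are used in \cite{M}, \cite{CF1}, \cite{DGW} and \cite{BEM}. Testing a semiconcave subsolution at a kink is the method of \cite{FFR}. For second order operators, the fact that a contact set avoids the singularities of a distance function is known from elastic-plastic torsion \cite{CF2} and from the study of the cut locus \cite{CMS}, \cite{G}; see \cite{Sa} for related nonlocal problems.

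Section~\ref{sec:ass} lists the assumptions and Section~\ref{sec:tech} collects preliminary facts. Sections~\ref{sec:fit} to \ref{sec:sharp} contain the results just described. Three routine proofs are postponed to the Appendix.

\section{Assumptions}\label{sec:ass}
We write $\Ball_\rho(x)$ for an open ball, $\Ball_\rho:=\Ball_\rho(0)$, and $C_b^\infty$ for the Fr\'echet space of functions on $\R^n$ that are bounded together with all derivatives. Cutoff functions are smooth and take values in $[0,1]$. Conditions (H1)--(H4) are in force throughout.

\medskip\noindent\emph{Coefficients:} The functions $b,\sigma$ and their first derivatives are Lipschitz, $j(\cdot,z)$ is $C^1$, and for some $C_j\in L^2(\nu)\cap L^4(\nu)$,
\begin{equation}\tag{H1}
\begin{split}
|j(x,z)-j(x',z)|&\le C_j(z)|x-x'|,\\
\norm{\nabla_xj(x,\cdot)-\nabla_xj(x',\cdot)}_{L^2(\nu)}&\le C|x-x'|.
\end{split}
\end{equation}

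\noindent\emph{Jump sizes:} There is a function $j_0$ such that $Z_0=\{j_0<1\}$, $Z_1=\{j_0\ge1\}$ and
\begin{equation}\tag{H2}
|j(x,z)|\le j_0(z),\qquad\int(j_0^2\wedge1)\,\dd\nu<\infty.
\end{equation}

\noindent\emph{Running cost:} Let $\Lip$ be the set of Lipschitz functions on $\R^n$ that are bounded below and, if $\int j_0^2\,\dd\nu=\infty$, also bounded above. We assume
\begin{equation}\tag{H3}
f\in\Lip,\qquad f(x)-C|x|^2\ \text{is concave for some }C.
\end{equation}

\noindent\emph{Transaction cost:} For some $K>0$, the function $B:\R^n\to[K,\infty)$ is lower semicontinuous, and
\begin{equation}\tag{H4}
\lim_{|\xi|\to\infty}B(\xi)=\infty,\qquad B(\xi_1)+B(\xi_2)\ge B(\xi_1+\xi_2)+K.
\end{equation}

\noindent\emph{Discount rate:} As in \cite{BEM}, $r$ exceeds a constant determined by the coefficients. If $X$ is a L\'evy process, any $r>0$ is allowed.

\medskip
The next two conditions are used only where stated.

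\medskip\noindent\emph{Smooth transaction cost:}
\begin{equation}\tag{H5}
B\in C^\infty(\R^n\setminus\{0\}).
\end{equation}
Such a cost is called \emph{twisted} if, on $\R^n\setminus\{0\}$, the map $\nabla B$ is injective and $\nabla^2B$ is invertible. Examples are $K+c|\xi|+c'|\xi|^q$ with $c\ge0$, $c'>0$, $0<q<1$, and $K+c\sqrt{\varepsilon+|\xi|^2}$ with $c,\varepsilon>0$. The cost $K+c|\xi|$ satisfies (H4) and (H5) but is not twisted.

\medskip\noindent\emph{Smooth dynamics:} The operator $A$ maps $C_b^\infty$ continuously into itself. If $v,g\in\Lip$, $g$ is smooth and $Av=g$ in $\Ball_{2\rho}(x)$ in the sense of Section~\ref{sec:tech}, then $v$ is smooth in this ball. If moreover $v$ is bounded and $g\in C_b^\infty$, then
\begin{equation}\tag{H6}
\norm{v}_{C^k(\Ball_\rho(x))}\le C_{k,\rho}\big(\norm{v}_{L^\infty(\R^n)}+\norm{g}_{C^{k+1}(\R^n)}\big),\qquad k\ge0.
\end{equation}

By Schauder theory \cite{GT}, (H6) holds for uniformly elliptic diffusions with coefficients in $C_b^\infty$. By the parametrix construction, it holds for L\'evy processes whose exponent is an elliptic symbol in $S^m_{1,0}$ with $m>0$, such as Merton's model and the normal inverse Gaussian process. It also holds for the \emph{$\alpha$-stable process} \cite[Chapter 2]{FR}. By this we mean the case $b=0$, $\sigma=0$, $j(x,z)=z$ and
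\begin{equation}\label{stable}
\nu(\dd z)=k(z/|z|)\,|z|^{-n-\alpha}\dd z,\qquad0<\alpha<2,
\end{equation}
with $k$ even, smooth and strictly positive on the unit sphere.

\section{Some Preliminary Estimates}\label{sec:tech}
This section gathers the properties of $u$, $\M$ and $I$ that are needed later.

\begin{lem}\label{lem:semi}
The function $u$ belongs to $\Lip$, and $u(x)-\frac\Lambda2|x|^2$ is concave for some $\Lambda>0$.
\end{lem}
\begin{proof}
The argument is given in the Appendix.
\end{proof}

Consequently the superdifferential $\partial^+u(x)$ is nonempty, and
\begin{equation}\label{parab}
u(y)\le u(x)+p\cdot(y-x)+\tfrac\Lambda2|y-x|^2\qquad\text{for }p\in\partial^+u(x),\ y\in\R^n.
\end{equation}

For $v,g\in\Lip$ we write $Av\le g$ if $\int_0^te^{-rs}g(X_s)\dd s+e^{-rt}v(X_t)$ is a submartingale for every starting point of (\ref{sde}). We write $Av=g$ in an open set $O$ if this process, stopped on leaving $O$, is a martingale. For $g,\psi\in\Lip$ let
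\[
S(g,\psi)(x):=\inf_\tau\E_x\Big[\int_0^\tau e^{-rt}g(X_t)\dd t+e^{-r\tau}\psi(X_\tau)\mathbf 1_{\{\tau<\infty\}}\Big].
\]
We use the following classical form of dynamic programming; see \cite{R}, \cite{M} and \cite[Section 5.2]{BEM}.

\begin{prpn}\label{prop:dp}
For $g,\psi\in\Lip$, the function $S(g,\psi)$ is the only $v\in\Lip$ with
\[
Av\le g,\qquad v\le\psi,\qquad Av=g\ \text{in }\{v<\psi\},
\]
and it dominates every $v\in\Lip$ with the first two properties. The value function is the only $u\in\Lip$ with $u=S(f,\M u)$.
\end{prpn}

The next lemma is a form of the viscosity property (compare \cite{Se}). Its integrability statement will be essential.

\begin{lem}\label{lem:test}
Let $\phi$ be $C^2$ near $x$, suppose that $u-\phi$ has a local maximum at $x$, and put
\[
\Delta(z):=u(x+j(x,z))-u(x)-\nabla\phi(x)\cdot j(x,z)\mathbf 1_{Z_0}(z).
\]
Then $\Delta\in L^1(\nu)$ and $\LD\phi(x)+\int\Delta\,\dd\nu\ge ru(x)-f(x)$. The opposite inequality holds at a local minimum $x\in\Con$.
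\end{lem}
\begin{proof}
The argument is given in the Appendix.
\end{proof}

For $v\in\Lip$, let $T_v(x)$ be the set of minimizers of $y\mapsto v(y)+B(y-x)$. It is nonempty and compact. Moreover $\M v\in\Lip$ and $\norm{\M v_1-\M v_2}_\infty\le\norm{v_1-v_2}_\infty$.

\begin{lem}\label{lem:target}
Let all functions below belong to $\Lip$.

{\rm(i)} Every $y\in T_v(x)$ satisfies $\M v(y)-v(y)\ge K$.

{\rm(ii)} If $\norm{v_k-v}_\infty\to0$, $x_k\to x$ and $y_k\in T_{v_k}(x_k)$, then $(y_k)$ is bounded and its limit points lie in $T_v(x)$.

{\rm(iii)} If $\norm{v_i-v}_\infty\le K/4$ for $i=1,2$, then $T_{v_i}(x)\subset\{\M v-v\ge K/2\}$ for all $x$. If also $v_1=v_2$ on this set, then $\M v_1=\M v_2$ and $T_{v_1}=T_{v_2}$.
\end{lem}
\begin{proof}
For $y\in T_v(x)$ and any $y'$, condition (H4) gives
\[
v(y')+B(y'-y)\ge v(y')+B(y'-x)-B(y-x)+K\ge v(y)+K.
\]
This is (i), and (iii) follows by applying (i) to $v_i$. Part (ii) follows from the coercivity and lower semicontinuity of $B$, since $\M v_k(x_k)\to\M v(x)$.
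\end{proof}

\begin{lem}\label{lem:holder}
Suppose that $\int_{Z_0}j_0^\gamma\,\dd\nu<\infty$ for some $\gamma\in(1,2)$. If $v\in\Lip\cap C^{1,1}_{\mathrm{loc}}(\R^n)$, then $Iv\in C^{0,2-\gamma}_{\mathrm{loc}}(\R^n)$.
\end{lem}
\begin{proof}
The argument is given in the Appendix.
\end{proof}

\section{Regularity in $\R^n$}\label{sec:fit}
For a unit vector $e$ and $\rho>0$, we measure the activity of the noise in the direction $e$ at scale $\rho$ by
\[
H(x,e,\rho):=\frac{|\sigma(x)^Te|^2}{\rho}+\int_{Z_0}\frac{|e\cdot j(x,z)|^2}{\rho+|e\cdot j(x,z)|}\,\nu(\dd z).
\]
By monotone convergence, $H(x,e,\rho)\to\infty$ as $\rho\downarrow0$ if and only if
\begin{equation}\label{infvar}
\sigma(x)^Te\ne0\qquad\text{or}\qquad\int_{Z_0}|e\cdot j(x,z)|\,\nu(\dd z)=\infty.
\end{equation}
For a L\'evy process, (\ref{infvar}) says that $e\cdot X$ has paths of infinite variation.

\subsection{Smooth Fit}
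\begin{thm}\label{thm:fit}
For each $R>0$ there is a constant $C_R$ with the following property. If $x,x'\in\Ball_R$, $\rho\in(0,1]$, $|x-x'|\le\rho$, $p\in\partial^+u(x)$, $p'\in\partial^+u(x')$ and $p\ne p'$, then
\begin{equation}\label{modulus}
|p-p'|\;H\Big(x,\frac{p-p'}{|p-p'|},\rho\Big)\le C_R.
\end{equation}
In particular, $u$ is differentiable at every $x$ at which (\ref{infvar}) holds for all unit vectors $e$. If this is so at every $x$, then $u\in C^1(\R^n)$.
\end{thm}

\begin{proof}
Write $p-p'=me$ with $|e|=1$. Then $0<m\le2C_u$, where $C_u$ is the Lipschitz constant of $u$. Constants may depend on $R$. Since $H\le C/\rho$, we may assume that $m\ge2\Lambda\rho$. Put $\bar p:=(p+p')/2$ and $U(h):=u(x+h)-u(x)$. By (\ref{parab}) at $x$, we have $U(h)\le p\cdot h+\frac\Lambda2|h|^2$. Using this bound for $h=x'-x$, and then (\ref{parab}) at $x'$, we get
\[
U(h)\le p'\cdot h+\Lambda|h|^2+m\rho+\tfrac32\Lambda\rho^2.
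\]
Together the two bounds give
\[
U(h)\le\bar p\cdot h-\tfrac m2|e\cdot h|+\Lambda|h|^2+2m\rho.
\]
Let $\Theta(t):=\sqrt{\rho^2+t^2}-\rho$, so that $0\le\Theta(t)\le|t|$, and define
\[
\phi(h):=\bar p\cdot h-\tfrac m4\Theta(e\cdot h)+(\Lambda+4C_u)|h|^2.
\]
Then $U-\phi$ vanishes at $0$, and $(U-\phi)(h)\le2m\rho-\frac m4|e\cdot h|-4C_u|h|^2$. Hence $U-\phi$ has a global maximum at a point $\bar h$ with $|\bar h|^2\le\rho$ and $|\bar t|\le8\rho$, where $\bar t:=e\cdot\bar h$.

Apply Lemma~\ref{lem:test} at $\bar x:=x+\bar h$. The drift term is bounded, and so is the integral over $Z_1$, because $u\in\Lip$. On $Z_0$ the increments of $U$ from $\bar h$ are at most those of $\phi$. Writing $s:=e\cdot j(\bar x,z)$, we obtain
\[
\frac m4\Big[\frac12|\sigma(\bar x)^Te|^2\Theta''(\bar t)+\int_{Z_0}\big(\Theta(\bar t+s)-\Theta(\bar t)-\Theta'(\bar t)s\big)\nu(\dd z)\Big]\le C.
\]
The function $\Theta$ is convex, and $\Theta''\ge c/\rho$ on $[-9\rho,9\rho]$. So the integrand is at least $\frac c{2\rho}|s|(|s|\wedge\rho)\ge\frac c2\lambda(s)$, where $\lambda(s):=s^2/(\rho+|s|)$. Therefore $mH(\bar x,e,\rho)\le C$.

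It remains to replace $\bar x$ by $x$. Since $\lambda$ is convex and $\lambda(2s)\le4\lambda(s)$, we have $\lambda(s+s')\le2\lambda(s)+2|s'|^2/\rho$. By (H1),
\[
H(x,e,\rho)\le2H(\bar x,e,\rho)+C|\bar h|^2/\rho\le2H(\bar x,e,\rho)+C,
\]
which proves (\ref{modulus}). If (\ref{infvar}) holds at $x$ for all $e$, taking $x'=x$ and $\rho\downarrow0$ shows that $\partial^+u(x)$ is a single point. A semiconcave function is differentiable at such a point, and it is $C^1$ if it is differentiable everywhere.
\end{proof}

\subsection{Necessity of Infinite Variation}
\begin{thm}\label{thm:converse}
Let $X$ be a L\'evy process in $\R^n$, let $r>0$, and let $B(\xi)=K+c|\xi|$ with $K,c>0$. Then $u\in C^1(\R^n)$ for every $f\in C_b^\infty$ if and only if $e\cdot X$ has infinite variation for every $e\ne0$.
\end{thm}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:fit}. Suppose that $e\cdot X$ has finite variation for a unit vector $e$. If $f$ depends only on $e\cdot x$, Proposition~\ref{prop:dp} reduces the problem to the one for $e\cdot X$. So we may assume $n=1$. Let $f=M\zeta$, where $M>0$ and $\zeta$ is a cutoff supported in $D:=[-R-2,R+2]$ and equal to $1$ on $[-R-1,R+1]$. Then $u\ge0$.

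Consider the policy that moves the state to the nearer of the points $\pm(R+3)$ whenever it is in $D$. It pays no running cost. A cycle starting from $\pm(R+3)$ lasts at least until the first time $\tau$ at which $|X_\tau-X_0|\ge1$, and $\E e^{-r\tau}<1$. The expected discounted cost of one cycle is at most
\[
K+c\,\E\sup_{t\ge0}e^{-rt}\big(|X_t-X_0|\wedge(R+3)\big),
\]
which is $o(R)$ by dominated convergence. Summing over cycles gives $u(\pm R)\le K+3c+o(R)$, uniformly in $M$. Fix $R$ so large that $u(\pm R)<2cR$ for all $M$.

We claim that $[-R,R]\subset\Act$ when $M$ is large. The function $\psi:=\M u$ is positive and $c$-Lipschitz, and $\psi\le K+4cR$ on $[-R,R]$. Given $x_0\in[-R,R]$, put
\[
v(x):=(\psi(x_0)-L|x-x_0|)_+,\qquad L:=c+2(K+4cR).
\]
Then $v\le\psi$, and $v$ vanishes for $|x-x_0|\ge1/2$. Let $v_\varepsilon$ be a mollification of $v$ at scale $\varepsilon<1/2$. As $X$ has finite variation,
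\[
Av_\varepsilon\le C(\norm{v_\varepsilon}_\infty+\norm{v_\varepsilon'}_\infty)\le C',
\]
with $C'$ independent of $M,x_0,\varepsilon$. Also $Av_\varepsilon\le0$ wherever $v_\varepsilon=0$. Thus $Av_\varepsilon\le f$ if $M\ge C'$. Proposition~\ref{prop:dp} gives $v_\varepsilon-L\varepsilon\le u$, and letting $\varepsilon\downarrow0$ yields $u(x_0)=\psi(x_0)$.

At a point $x_0\in\Act$ with target $y\ne x_0$, the function $u(y)+K+c|y-\cdot|$ touches $u$ from above. If $u$ were $C^1$, then $u'$ would take only the values $\pm c$ on $[-R,R]$, and hence be constant there. This contradicts $|u(R)-u(-R)|<2cR$.
\end{proof}

\section{Regularity near the Action Region}\label{sec:action}
In this section we assume (H5) and study the implicit obstacle. The relevant strengthening of (\ref{infvar}) at a point $x$ is
\begin{equation}\label{N}\tag{N}
\text{for every }e\ne0:\qquad\sigma(x)^Te\ne0\quad\text{or}\quad\int_{Z_0}|e\cdot j(x,z)|^{4/3}\nu(\dd z)=\infty.
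\end{equation}
It holds when $a(x)$ is invertible. For the $\alpha$-stable process it holds exactly when $\alpha\ge4/3$.

\begin{defn}
Let $v\in\Lip$ be $C^2$ near $T_v(x)$, and let $x\notin T_v(x)$. The point $x$ is \emph{transversal} for $v$ if

{\rm(T1)} the map $y\mapsto\nabla B(y-x)$ is injective on $T_v(x)$, and

{\rm(T2)} $\ker\nabla^2v(y)\cap\ker\nabla^2B(y-x)=\{0\}$ for every $y\in T_v(x)$.

\noindent It is \emph{simple} for $v$ if $T_v(x)$ is a single point $y$ and $\nabla^2v(y)+\nabla^2B(y-x)$ is positive definite. When $v$ is not mentioned, $v=u$.
\end{defn}

Simple points are transversal. For twisted $B$, both (T1) and (T2) hold automatically. Transversality alone does not prevent $\M v$ from having a kink at $x$, but simplicity does.

\begin{lem}\label{lem:ift}
Let $x_0$ be simple for $v$. Let $v$ be $C^{k,\beta}$ near the target $y_0$, where $k\ge2$ and $0\le\beta<1$. Then, near $x_0$, we have $T_v(x)=\{Y(x)\}$ with $Y\in C^{k-1,\beta}$, and $\M v\in C^{k,\beta}$.
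\end{lem}
\begin{proof}
For $x$ near $x_0$, Lemma~\ref{lem:target}(ii) places $T_v(x)$ in a small ball about $y_0$ on which $v+B(\cdot-x)$ is uniformly convex. The target is therefore the unique solution in this ball of $\nabla v(Y)+\nabla B(Y-x)=0$. The implicit function theorem gives the regularity of $Y$, and $\nabla\M v(x)=-\nabla B(Y(x)-x)$.
\end{proof}

\subsection{The Optimal Impulse}
\begin{thm}\label{thm:simple}
Let $x_0\in\Act$ be transversal, and let (\ref{N}) hold at $x_0$. Unless $a(x_0)$ is invertible, assume also that $u$ is $C^4$ near $T_u(x_0)$. Then $x_0$ is simple.

In particular, suppose that $B$ is twisted, $f$ is smooth, {\rm(H6)} holds, and (\ref{N}) holds everywhere. Then on a neighborhood of $\Act$ the target $Y(x)$ is unique, and both $Y$ and $\M u$ are $C^\infty$.
\end{thm}

\begin{proof}
Put $\Psi(x,y):=u(y)+B(y-x)$. Then
\begin{equation}\label{above}
u(x)\le\Psi(x,y)\ \text{ for all }x,y,\qquad u(x_0)=\Psi(x_0,y)\ \text{ for }y\in T_u(x_0).
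\end{equation}
Hence $-\nabla B(y-x_0)\in\partial^+u(x_0)$ for every $y\in T_u(x_0)$. Since (\ref{N}) implies (\ref{infvar}), Theorem~\ref{thm:fit} shows that $\partial^+u(x_0)$ is a single point $p$. By (T1) there is only one target, $y_0$.

The matrix $\nabla^2_y\Psi(x_0,y_0)$ is nonnegative. Suppose that its kernel contains a unit vector $\eta$. By (T2),
\[
e:=\nabla^2B(y_0-x_0)\,\eta\ne0.
\]
We show that both alternatives in (\ref{N}) fail for this $e$.

For $M>0$ let $\phi_M(x):=\Psi\big(x,\,y_0+M(e\cdot(x-x_0))\eta\big)$. By (\ref{above}), $\phi_M$ touches $u$ from above at $x_0$. Moreover
\[
\nabla\phi_M(x_0)=p,\qquad\nabla^2\phi_M(x_0)=\nabla^2B(y_0-x_0)-2M\,e\otimes e.
\]
In Lemma~\ref{lem:test} the only term that depends on $M$ is $-M|\sigma(x_0)^Te|^2$. Letting $M\to\infty$, we find that $\sigma(x_0)^Te=0$. If $a(x_0)$ is invertible, this is already a contradiction.

Otherwise, the $C^4$ function $t\mapsto\Psi(x_0,y_0+t\eta)$ has a minimum at $0$ with vanishing second derivative. Its third derivative then vanishes too, and $\Psi(x_0,y_0+t\eta)\le u(x_0)+Ct^4$. We also have $\nabla_x\Psi(x_0,y_0+t\eta)=p-te+O(t^2)$. For small $t$ and $h$, it follows from (\ref{above}) and $2t^2|h|\le t^4+|h|^2$ that
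\[
u(x_0+h)-u(x_0)-p\cdot h\le C_1t^4-t\,e\cdot h+C_1|h|^2.
\]
Choosing $t^3=e\cdot h/(2C_1)$, we obtain, for all small $h$,
\begin{equation}\label{fourthirds}
u(x_0+h)-u(x_0)-p\cdot h\le-c\,|e\cdot h|^{4/3}+C_1|h|^2.
\end{equation}
Set $h=j(x_0,z)$ with $j_0(z)<\delta$, where $\delta$ is small. The left side of (\ref{fourthirds}) is $\nu$-integrable by Lemma~\ref{lem:test}, and so is $|h|^2$. As $\nu(j_0\ge\delta)<\infty$, we conclude that $\int_{Z_0}|e\cdot j(x_0,z)|^{4/3}\nu(\dd z)<\infty$. This contradicts (\ref{N}), so $x_0$ is simple.

Under the hypotheses of the last statement, $u$ is smooth in $\Con$, which contains all targets by Lemma~\ref{lem:target}(i). Every point of $\Act$ is then transversal, hence simple, and Lemma~\ref{lem:ift} applies.
\end{proof}

\subsection{Arbitrary Smooth Costs}
We now remove the twist condition. Fix a smooth $f_0$ satisfying (H3), and let $\mathcal F:=f_0+C_b^\infty$ with the topology of $C_b^\infty$. This is a complete metric space whose elements all satisfy (H3). A property holds for \emph{generic} $f$ if it holds on a countable intersection of open dense subsets of $\mathcal F$.

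\begin{thm}\label{thm:generic}
Assume {\rm(H5)} and {\rm(H6)}, and let (\ref{N}) hold everywhere. For each compact $Q\subset\R^n$, the set $\mathcal G_Q$ of those $f\in\mathcal F$ for which every point of $\Act\cap Q$ is simple is open and dense. Consequently, for generic $f$, the target $Y(x)$ is unique on a neighborhood of $\Act$, and $Y$ and $\M u$ are $C^\infty$ there.
\end{thm}

The dependence of $u$ on $f$ is nonlinear and nonlocal. We therefore perturb $u$ first, and then find a running cost that produces the perturbed obstacle. From now on we write $G:=\M u-u$.

\begin{lem}\label{lem:realize}
Assume {\rm(H6)} and let $f\in\mathcal F$. For $(\phi,\varepsilon)$ near $(0,0)$ in $C_b^\infty\times\R$, put $w:=u+\phi$. There is $\tilde f\in\mathcal F$, tending to $f$ as $(\phi,\varepsilon)\to(0,0)$, whose value function $\tilde u$ satisfies
\[
\tilde u=w\ \text{near }\{G\ge K/2\},\qquad\M\tilde u=\M w,\qquad T_{\tilde u}=T_w,
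\]
and whose action region lies in $\{G\le K/4\}$. If $\nu=0$, then $\tilde f=f+\varepsilon$ on $\{G<K/3\}$.
\end{lem}

\begin{proof}
Let $\hat u:=S(f+\varepsilon,\M w)$. Since $u=S(f,\M u)$, we have $\norm{\hat u-u}_\infty\le\norm\phi_\infty+|\varepsilon|/r$, and we assume that this bound is less than $K/8$. As $G$ is Lipschitz, there is a cutoff $\chi\in C_b^\infty$ supported in $\{G\ge K/3\}$ and equal to $1$ near $\{G\ge K/2\}$. Define
\[
h:=\chi(w-\hat u),\qquad\tilde u:=\hat u+h,\qquad\tilde f:=f+\varepsilon+Ah.
\]
On $\{G>K/4\}$ both $\hat u$ and $\tilde u$ are strictly below $\M w$. In particular $A(u-\hat u)=-\varepsilon$ on this set, which contains a ball of fixed radius about each point of the support of $\chi$. By (H6), $h\to0$ in $C_b^\infty$ as $(\phi,\varepsilon)\to(0,0)$, and hence $\tilde f\to f$.

Lemma~\ref{lem:target}(iii) gives $\M\tilde u=\M w$ and $T_{\tilde u}=T_w$. Since $\tilde u=\hat u$ on $\{G<K/3\}$, it follows that $\tilde u\le\M\tilde u$ and $\{\tilde u<\M\tilde u\}=\{\hat u<\M w\}$. Adding Dynkin's formula for $h$ to the relations satisfied by $\hat u$, we get $A\tilde u\le\tilde f$, with equality in $\{\tilde u<\M\tilde u\}$. By Proposition~\ref{prop:dp}, $\tilde u$ is the value function for $\tilde f$. If $\nu=0$, then $A$ is local, which gives the last statement.
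\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:generic}.}
\emph{Openness.} Let $f_k\to f\in\mathcal G_Q$, with value functions $u_k$. Then $\norm{u_k-u}_\infty\le\norm{f_k-f}_\infty/r\to0$. Let $x_k\in Q$ be action points for $f_k$. Along a subsequence, $x_k\to x\in\Act\cap Q$; let $y$ be the target of $x$. For large $k$ we have $A(u_k-u)=f_k-f$ in a fixed ball about $y$. So $u_k\to u$ in $C^2$ near $y$ by (H6), and $u_k+B(\cdot-x_k)$ is uniformly convex on a smaller fixed ball. This ball contains $T_{u_k}(x_k)$ for large $k$, by Lemma~\ref{lem:target}(ii). Thus $x_k$ is simple for $u_k$ when $k$ is large, and $\mathcal G_Q$ is open.

\emph{Density.} Fix $f\in\mathcal F$ and put $O:=\{G<K/3\}$. By Lemma~\ref{lem:target}(iii) and the coercivity of $B$, there is a bounded open set $O'\subset\{G>K/3\}$ that contains $T_w(x)$ whenever $x\in Q$ and $\norm{w-u}_\infty\le K/4$. The function $\Psi(x,y)=u(y)+B(y-x)$ is smooth on $O\times O'$. Let $\zeta$ be a compactly supported cutoff equal to $1$ on $O'$, and set $w(y):=u(y)+\zeta(y)\,q\cdot y$ with $q\in\R^n$ small. We claim that, for almost every such $q$, all points of $Q\cap O$ are transversal for $w$.

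By Sard's theorem, for almost every $q$ the vector $-q$ is a regular value of $\nabla_y\Psi:O\times O'\to\R^n$. The differential of this map is the block matrix
\[
\big[-\nabla^2B(y-x),\ \ \nabla^2u(y)+\nabla^2B(y-x)\big].
\]
It is onto exactly when the kernels of $\nabla^2B(y-x)$ and $\nabla^2u(y)=\nabla^2w(y)$ meet only at $0$. Since $\nabla_y\Psi(x,y)=-q$ for $y\in T_w(x)$, this gives (T2).

Next, for $x\in O$ and distinct $y_1,y_2\in O'$, let
\[
F_q(x,y_1,y_2):=\Psi(x,y_1)-\Psi(x,y_2)+q\cdot(y_1-y_2).
\]
Its gradient in $q$ never vanishes. By the parametric form of Sard's theorem, $0$ is a regular value of $F_q$ for almost every $q$. If $y_1\ne y_2$ belong to $T_w(x)$, then $F_q$, $\nabla_{y_1}F_q$ and $\nabla_{y_2}F_q$ all vanish at $(x,y_1,y_2)$. Hence $\nabla_xF_q=\nabla B(y_2-x)-\nabla B(y_1-x)\ne0$, which is (T1). The claim is proved.

Apply Lemma~\ref{lem:realize} with this $w$ and $\varepsilon=0$. We obtain $\tilde f$ arbitrarily close to $f$ whose action points in $Q$ are all transversal. They are simple by Theorem~\ref{thm:simple}, so $\mathcal G_Q$ is dense. The last statement of the theorem follows from Lemma~\ref{lem:ift} on intersecting the sets $\mathcal G_Q$ over $Q=\overline{\Ball}_k$, $k\ge1$.
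\hfill$\Box$

\section{Regularity of the Free Boundary}\label{sec:fb}
The obstacle is now known to be regular near $\Act$, and the theory of obstacle problems becomes available. We continue to assume (H5).

\subsection{Nondegenerate Jump Diffusions}
Here the L\'evy measure may be singular, and $f$ need only satisfy (H3). At a point $x_0\in\partial\Act$, a \emph{blow-up} is a limit of $\rho^{-2}G(x_0+\rho\,\cdot)$ along a sequence $\rho\downarrow0$.

\begin{thm}\label{thm:elliptic}
Let $a(x)$ be invertible for all $x$, let $\int_{Z_0}j_0^\gamma\,\dd\nu<\infty$ for some $\gamma\in(1,2)$, and put $\beta:=2-\gamma$. Assume either that $B$ is twisted, or that {\rm(H6)} holds and $f\in\mathcal F$ is generic.

{\rm(i)} On an open set $O\supset\Act$ the target $Y(x)$ is unique, $Y\in C^{1,\beta}_{\mathrm{loc}}(O)$ and $\M u\in C^{2,\beta}_{\mathrm{loc}}(O)$. The function
\[
g:=f+Iu+(\LD-r)\M u
\]
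belongs to $C^{0,\beta}_{\mathrm{loc}}(O)$ and is nonnegative on $\Act$.

{\rm(ii)} The set $\partial\Act\cap\{g>0\}$ is the disjoint union of a regular part, where the blow-ups have the form $(x\cdot e)_+^2$ with $e\neq0$, and a singular part, where they are quadratic polynomials. The regular part is relatively open in $\partial\Act$ and is locally a $C^{1,\theta}$ hypersurface for some $\theta>0$. The singular part is covered by countably many $C^1$ manifolds of dimension at most $n-1$.

{\rm(iii)} Suppose that $\nu=0$, that $b,\sigma\in C_b^\infty$ and that $a$ is uniformly elliptic. Then, for generic $f\in\mathcal F$, we have $g>0$ on $\Act$. Thus {\rm(ii)} describes the whole free boundary, and the regular part is $C^\infty$.
\end{thm}

\begin{proof}
(i) Locally in $x$ we have $H(x,e,\rho)\ge c/\rho$, so Theorem~\ref{thm:fit} shows that $\nabla u$ is locally Lipschitz. Then $Iu\in C^{0,\beta}_{\mathrm{loc}}$ by Lemma~\ref{lem:holder}. At almost every $x\in\Con$ the function $u$ has a second order Taylor polynomial. Applying Lemma~\ref{lem:test} to this polynomial plus or minus $\varepsilon|\cdot-x|^2$, we get
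\[
\LD u-ru=-f-Iu\qquad\text{a.e. in }\Con.
\]
By \cite[Theorem 9.19]{GT}, $u\in C^{2,\beta}_{\mathrm{loc}}(\Con)$. Every point of $\Act$ is now simple, by Theorem~\ref{thm:simple} or Theorem~\ref{thm:generic}. Lemma~\ref{lem:ift} gives the regularity of $Y$, $\M u$ and $g$. Lemma~\ref{lem:test} with $\phi=\M u$ shows that $g\ge0$ on $\Act$.

(ii) The function $G$ is nonnegative and belongs to $C^{1,1}_{\mathrm{loc}}(O)$. It satisfies $\LD G-rG=g$ in $O\cap\{G>0\}$. On $\{G=0\}$ we have $\nabla G=0$, and $\nabla^2G=0$ almost everywhere. Hence
\begin{equation}\label{obstacle}
\mathrm{div}(a\nabla G)=\hat g\,\mathbf 1_{\{G>0\}}\ \text{ in }O,\qquad\hat g:=g+rG+(\mathrm{div}\,a-b)\cdot\nabla G.
\end{equation}
The function $\hat g$ is locally H\"older continuous and equals $g$ on $\Act$. If $x_0\in\partial\Act$ and $g(x_0)>0$, then $\hat g\ge c>0$ on a ball about $x_0$. By (\ref{obstacle}) and convexity, $G$ minimizes $\int(a\nabla v\cdot\nabla v+2\hat gv)$ on this ball among nonnegative functions with the same boundary values. For such minimizers, with $a$ Lipschitz and uniformly elliptic and $\hat g$ H\"older continuous and positive, the decomposition in (ii) is \cite[Theorem 1.1]{FGS}, which extends \cite{C}.

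(iii) Now (H6) holds and $g=f-A\M u$. Fix a compact set $Q$. We show that the costs $f\in\mathcal G_Q$ with $g>0$ on $\Act\cap Q$ form an open dense set. At a simple point,
\[
\nabla^2\M u=\nabla^2B-\nabla^2B\,(\nabla^2u+\nabla^2B)^{-1}\nabla^2B,
\]
with $u$ evaluated at $Y(x)$ and $B$ at $Y(x)-x$. In the openness argument for Theorem~\ref{thm:generic} we therefore have $g_k(x_k)\to g(x)$, and the set is open.

For density, take $f\in\mathcal G_Q$ and an open set $O_1$ with $\Act\cap Q\subset O_1\subset\{G<K/3\}$ on which $\M u$ is smooth. Apply Lemma~\ref{lem:realize} with $\phi=0$ and with $\varepsilon$ small and such that $-\varepsilon$ is a regular value of $g$ on $O_1$. We mark the objects of the new problem with a tilde. For small $\varepsilon$ we have $\tilde f\in\mathcal G_Q$ and $\tilde\Act\cap Q\subset O_1$, and $\tilde g=g+\varepsilon$ on $O_1$. By Lemma~\ref{lem:test}, $\tilde g\ge0$ on $\tilde\Act\cap O_1$.

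Suppose that $\tilde g(x_0)=0$ at some $x_0\in\tilde\Act\cap Q$. We use Hopf's lemma, as in \cite{J}. Since $\nabla\tilde g(x_0)\ne0$, the point $x_0$ lies on the boundary of a ball contained in $O_1\cap\{\tilde g<0\}$. In this ball $\tilde G>0$ and $A\tilde G=-\tilde g>0$. Hopf's lemma gives $\nabla\tilde G(x_0)\ne0$, which is impossible at a minimum of a $C^1$ function. This proves density.

Finally, near a regular point each first derivative of $G$ solves an elliptic equation with bounded right side in $\Con$ and vanishes on the $C^{1,\theta}$ boundary. By \cite[Section 8.11]{GT}, $G$ is $C^2$ up to this boundary. As $G$ has zero Cauchy data there and $g$ is smooth and positive, the boundary is $C^\infty$ by \cite{KN}.
\end{proof}

When jumps are present we do not know whether the points with $g=0$ disappear for generic $f$. Costs that violate (H5), such as $K+\sum_i|\xi_i|$, are covered by Theorem~\ref{thm:fit} but not by the present results.

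\subsection{Stable Processes}
\begin{thm}\label{thm:stable}
Let $X$ be the $\alpha$-stable process with $4/3\le\alpha<2$, and let $f\in C_b^\infty$. Assume that $B$ is twisted or that $f$ is generic. Then $u\in C^{1,\alpha/2}_{\mathrm{loc}}(\R^n)$. For each $x_0\in\partial\Act$ there are $c_0\ge0$ and a unit vector $e$ such that, for $0<\theta<1-\alpha/2$,
\begin{equation}\label{expansion}
G(x)=c_0\big((x-x_0)\cdot e\big)_+^{1+\alpha/2}+O\big(|x-x_0|^{1+\alpha/2+\theta}\big).
\end{equation}
If $c_0>0$, then $\partial\Act$ is a $C^{1,\theta}$ graph near $x_0$.
\end{thm}

\begin{proof}
We use \cite[Corollaries 1.3 and 1.4]{RTW}. These concern a bounded solution $U$ of $\min\{-IU,U-\varphi\}=0$ in a ball, where $\varphi\in C^\beta$ for some $\beta>1+\alpha$. They state that $U$ is $C^{1,\alpha/2}$ in the interior, that $U-\varphi$ has the expansion (\ref{expansion}) at each free boundary point, and that the free boundary is a $C^{1,\theta}$ graph near points with $c_0>0$.

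By (H6), $u$ is smooth in $\Con$. Let $x_0\in\Act$. By Theorem~\ref{thm:simple} or Theorem~\ref{thm:generic}, $\M u$ is smooth in a ball $\Ball$ about $x_0$. Since $H\ge c\rho^{1-\alpha}$, Theorem~\ref{thm:fit} shows that the bounded function $f-ru$ is locally $C^{1,\alpha-1}$. Let $v$ be the bounded solution of $-Iv=f-ru$ in $\Ball$ that vanishes outside $\Ball$. The interior Schauder estimates \cite[Chapter 2]{FR} give $v\in C^\beta_{\mathrm{loc}}(\Ball)$ for all $\beta<2\alpha$, and $2\alpha>1+\alpha$.

Put $U:=v-u$ and $\varphi:=v-\M u$. By Lemma~\ref{lem:test}, $\min\{-IU,U-\varphi\}=0$ in $\Ball$ in the viscosity sense. Since $U-\varphi=G$, the result quoted above, applied in a smaller ball, proves the theorem.
\end{proof}

\section{Sharpness of the Exponents}\label{sec:sharp}
Throughout this section $X$ is the $\alpha$-stable process. For $\rho\in(0,1]$ put
\[
\omega(\rho):=\begin{cases}1&\text{if }\alpha<1,\\ 1/\log(2/\rho)&\text{if }\alpha=1,\\ \rho^{\alpha-1}&\text{if }\alpha>1.\end{cases}
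\]
Both $H(x,e,\rho)$ and $\int_{|z|<1}\min\{|z|^2/\rho,|z|\}\,\nu(\dd z)$ are comparable to $1/\omega(\rho)$. For $\alpha\ge1$, Theorem~\ref{thm:fit} therefore gives the local bound $|\nabla u(x)-\nabla u(x')|\le C\omega(|x-x'|)$. Together with Lemma~\ref{lem:semi} and Theorem~\ref{thm:stable}, this proves the regularity listed in (\ref{table}). We now show that none of it can be improved.

\begin{thm}\label{thm:sharp}
Let $n\ge2$ and $0<\alpha<4/3$. Let $B$ be a continuous twisted cost, or let $B(\xi)=K+c|\xi|$ with $c>0$. There is a nonempty open set of running costs $f\in C_b^\infty$ for which the following statements hold.

{\rm(i)} The obstacle $\M u$ is not differentiable on any neighborhood of $\Act$.

{\rm(ii)} If $\alpha<1$, then $u$ fails to be differentiable at some point of $\Act$.

{\rm(iii)} If $\alpha\ge1$, there are bounded sequences $x_k\ne x_k'$ with $|x_k-x_k'|\to0$ and
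\[
|\nabla u(x_k)-\nabla u(x_k')|\ge\tfrac14\,\omega(|x_k-x_k'|).
\]
\end{thm}

\begin{prpn}\label{prop:sharp}
Let $n\ge1$, $1<\alpha<2$ and $B(\xi)=K+\sqrt{1+|\xi|^2}$. There is $f\in C_b^\infty$ such that $u\notin C^{1,\theta}_{\mathrm{loc}}(\R^n)$ for every $\theta>\alpha/2$.
\end{prpn}

In both proofs we use that Dynkin's formula extends, by mollification, to bounded functions in $C^{1,\theta}(\R^n)$ with $1+\theta>\alpha$.

\subsection{Prescribing the Obstacle}\label{sec:well}
Let $B_*:=\min B$. By continuity there is $y_0\ne0$ with $\mu:=B(y_0)/2<B_*$. Fix $\mu'\in(\mu,B_*)$. Given a smooth function $P\ge0$ that vanishes only at $0$, define
\[
w(y):=\chi_1(y)\big(\mu-B(y)+P(y-y_0)\big),
\]
where $\chi_1$ is a cutoff supported in $\Ball_{2\delta}(y_0)$ and equal to $1$ on $\Ball_\delta(y_0)$. We take $\delta<|y_0|/8$ so small that the second factor lies in $[-\mu',0]$ on $\Ball_{2\delta}(y_0)$. Then $w(y)+B(y)$ is at least $\mu+P(y-y_0)$ on this ball, and at least $B_*$ outside it. Hence $\psi:=\M w$ satisfies
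\[
\psi(0)=\mu,\qquad T_w(0)=\{y_0\},\qquad\psi\ge B_*-\mu'>0.
\]
If $\psi(x)<B_*$, then $w<0$ on $T_w(x)$, so that $T_w(x)\subset\Ball_{2\delta}(y_0)$. It follows that for $v\in\Lip$,
\begin{equation}\label{well}
v\ge w,\quad v=w\text{ on }\Ball_{2\delta}(y_0)\quad\Longrightarrow\quad\M v\ge\psi,\quad\M v=\psi\text{ on }\{\psi<B_*\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}}
We give $\M u$ a cusp, that is, a kink which ends where its two targets merge. This is a standard stable singularity of minimum functions. We then show that a large running cost forces the endpoint into $\Act$.

\emph{Step 1: a stable cusp.} Write $y=y_0+(t,s)$ with $t\in\R$ and $s\in\R^{n-1}$. For $q\in\R^{n-1}$ take
\[
P(t,s):=t^4+|s-t^2q|^2,\qquad\Gamma(t):=\nabla B\big(y_0+(t,t^2q)\big).
\]
We can arrange that $\Gamma'(0)$ and $\Gamma''(0)$ are linearly independent. If $B$ is twisted, this is done by the choice of $q$, since $\nabla^2B(y_0)$ is invertible. If $B=K+c|\xi|$, take $q=0$ and the $t$-axis orthogonal to $y_0$; then $\Gamma$ is a regular arc of a circle.

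For $v$ near $w$ in $C^\infty(\overline{\Ball}_\delta(y_0))$ and $|x|,|t|\le\delta_2$, put
\[
\Phi_v(x,t):=\min_{|s|\le\delta_1}\big\{v(y_0+(t,s))+B(y_0+(t,s)-x)\big\},\qquad\psi_v(x):=\min_{|t|\le\delta_2}\Phi_v(x,t).
\]
Here $0<\delta_2\ll\delta_1<\delta/2$. For $v=w$ and $x=0$ the expression in braces is $\mu+P(t,s)$, which is uniformly convex in $s$. By the implicit function theorem, $\Phi_v$ is smooth and depends continuously on $v$ in $C^\infty$. Moreover
\begin{equation}\label{base}
\Phi_w(0,t)=\mu+t^4,\qquad\nabla_x\Phi_w(0,t)=-\Gamma(t).
\end{equation}
Shrinking $\delta_2$, we fix a neighborhood $\mathcal V$ of $w$ on which the $C^2$ norms of $\Phi_v$ are bounded and
\begin{equation}\label{uniform}
\partial_t^4\Phi_v\ge12,\qquad|\partial_t\nabla_x\Phi_v+\Gamma'(0)|\le\tfrac12|\Gamma'(0)|.
\end{equation}

For $\varepsilon>0$ let $t_\pm:=t\pm\varepsilon$. Consider the three divided differences of $\Phi_v(x,\cdot)$ with nodes $(t_-,t_-)$, $(t_-,t_-,t_+)$ and $(t_-,t_-,t_+,t_+)$, as a map of $(x,t)$ into $\R^3$. As $(v,\varepsilon)\to(w,0)$, this map converges in $C^1$ near the origin to $(\partial_t\Phi_w,\frac12\partial_t^2\Phi_w,\frac16\partial_t^3\Phi_w)$. By (\ref{base}) the limit vanishes at the origin, where its differential has rank $3$. So the three differences have a common zero $(x_\varepsilon,t)$, which tends to the origin as $(v,\varepsilon)\to(w,0)$. At this zero, Newton's interpolation formula and (\ref{uniform}) give $\Phi_v(x_\varepsilon,t_-)=\Phi_v(x_\varepsilon,t_+)$ and
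\begin{equation}\label{newton}
\Phi_v(x_\varepsilon,t')-\Phi_v(x_\varepsilon,t_\pm)\ge\tfrac12(t'-t_-)^2(t'-t_+)^2,\qquad|t'|\le\delta_2.
\end{equation}

Write $\nabla_x\Phi_v(x_\varepsilon,t_\pm)=\bar p\pm me$ with $|e|=1$ and $m\ge0$. By (\ref{uniform}), $m$ is comparable to $\varepsilon$. We claim that, for $|x_\varepsilon+h|\le\delta_2$,
\begin{equation}\label{cusp}
-m|h|-C|h|^{4/3}\le\psi_v(x_\varepsilon+h)-\psi_v(x_\varepsilon)-\bar p\cdot h\le-m|e\cdot h|+C|h|^2,
\end{equation}
with $C$ independent of $v\in\mathcal V$ and $\varepsilon$. The upper bound follows by choosing $t_+$ or $t_-$ in the definition of $\psi_v$. For the lower bound, let $\varrho$ be the distance from $t'$ to $\{t_-,t_+\}$. By (\ref{newton}) and Taylor's formula in $x$,
\[
\Phi_v(x_\varepsilon+h,t')-\psi_v(x_\varepsilon)-\bar p\cdot h\ge\tfrac12\varrho^4-C\varrho|h|-m|h|-C|h|^2,
\]
and $\frac12\varrho^4-C\varrho|h|\ge-C'|h|^{4/3}$.

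\emph{Step 2: the running cost.} Choose $\rho<\delta_2/3$ so small that the following hold.
\begin{itemize}
\item For $|x|\le3\rho$ we have $\psi(x)<\mu'$ and $T_w(x)\subset y_0+\{|t|<\delta_2,\ |s|<\delta_1\}$.
\item From any point of $\Ball_{4\delta}(y_0)$, the probability that $X$ ever visits $\overline{\Ball}_{3\rho}$ is less than $(B_*-\mu')/\mu'$.
\end{itemize}
The second requirement can be met because $n>\alpha$ and the Green function of $X$ is comparable to $|x|^{\alpha-n}$, so that this probability is $O(\rho^{n-\alpha})$.

Let $\zeta$ be a cutoff supported in $\Ball_{3\rho}$ and equal to $1$ on $\Ball_{2\rho}$. For $M>0$ put $\hat u:=S(M\zeta,\psi)$. Stopping on entry to $\overline{\Ball}_{3\rho}$ shows that $0\le\hat u\le\mu'$ everywhere, and that $\hat u<\psi$ on $\Ball_{4\delta}(y_0)$. Thus $A\hat u=0$ in this ball. Let $\chi_2$ be a cutoff supported in $\Ball_{3\delta}(y_0)$ and equal to $1$ on $\Ball_{2\delta}(y_0)$, and define
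\[
u^*:=\hat u+(w-\chi_2\hat u),\qquad f^*:=M\zeta+A(w-\chi_2\hat u).
\]
By (H6), $f^*\in C_b^\infty$ and $|f^*-M\zeta|\le C_1$ with $C_1$ independent of $M$. By (\ref{well}),
\[
w\le u^*\le\hat u\le\psi\le\M u^*.
\]
Wherever $\hat u=\psi$ we have $u^*=\hat u$ and $\psi\le\mu'<B_*$, so that $u^*=\M u^*$. Hence $\{u^*<\M u^*\}=\{\hat u<\psi\}$. By Proposition~\ref{prop:dp}, $u^*$ is the value function for $f^*$. Also $T_{u^*}(x)\subset T_w(x)$ for $|x|\le3\rho$.

As $f\to f^*$ in $C_b^\infty$, the value function $u$ tends to $u^*$ uniformly. By (H6), it tends to $w$ in $C^\infty(\overline{\Ball}_\delta(y_0))$. Using Lemma~\ref{lem:target}(ii), we find a neighborhood of $f^*$, depending on $M$, on which
\[
u\in\mathcal V,\qquad u\ge-B_*,\qquad\M u=\psi_u\ \text{on }\Ball_{3\rho},\qquad f\ge M-C_1-1\ \text{on }\Ball_{2\rho}.
\]
We may also assume that Step 1 applies with $v=u$, and with $|x_\varepsilon|<\rho$, for all small $\varepsilon$.

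\emph{Step 3: a barrier.} Let $d\in(0,1]$ satisfy $m\le\omega(d)$, and put
\[
\ell(x_\varepsilon+h):=\M u(x_\varepsilon)+\bar p\cdot h-m\sqrt{d^2+|h|^2}-C_2|h|^{4/3}.
\]
By (\ref{cusp}), we can fix $C_2$ so that $\ell\le\M u$ for $|h|\le\rho$ and $\ell\le-B_*$ for $\rho/2\le|h|\le\rho$. Let $\zeta_1$ be the translate to $x_\varepsilon$ of a fixed cutoff supported in $\Ball_\rho$ and equal to $1$ on $\Ball_{\rho/2}$. Set $\underline u:=\zeta_1\ell-(1-\zeta_1)B_*$. Then $\underline u\le\M u$ everywhere, and $\underline u\le-B_*\le u$ outside $\Ball_{\rho/2}(x_\varepsilon)$.

For $|z|<1$, the second differences of $\underline u$ with step $z$ are bounded by $C|z|^{4/3}+Cm\min\{|z|^2/d,|z|\}$. Since $\alpha<4/3$, this gives
\[
|A\underline u|\le C\big(1+m/\omega(d)\big)\le C_3.
\]
Neither $C_2$ nor $C_3$ depends on $M$, $f$, $\varepsilon$ or $d$. We now fix $M:=C_1+C_3+1$, so that $A\underline u\le f$ on $\Ball_\rho(x_\varepsilon)$. Let $\tau$ be the exit time from $\Con\cap\Ball_{\rho/2}(x_\varepsilon)$. Outside this set $u\ge\underline u$, and so
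\[
u(x_\varepsilon)=\E_{x_\varepsilon}\Big[\int_0^\tau e^{-rt}f(X_t)\dd t+e^{-r\tau}u(X_\tau)\Big]\ge\underline u(x_\varepsilon)
\]
by Dynkin's formula. That is,
\begin{equation}\label{gap}
0\le\M u(x_\varepsilon)-u(x_\varepsilon)\le md.
\end{equation}
Combining (\ref{gap}) with $u\le\M u$ and the upper bound in (\ref{cusp}), we get
\begin{equation}\label{second}
u(x_\varepsilon+2de)+u(x_\varepsilon-2de)-2u(x_\varepsilon)\le-2md+Cd^2.
\end{equation}

\emph{Step 4: conclusion.} By (\ref{cusp}), $\M u$ is not differentiable at $x_\varepsilon$. If $\alpha<1$, fix a small $\varepsilon$ and let $d\downarrow0$. Then (\ref{gap}) shows that $x_\varepsilon\in\Act$, and (\ref{second}) shows that $u$ is not differentiable there. This proves (i) and (ii) for $\alpha<1$.

If $\alpha\ge1$, choose $d$ with $\omega(d)=m$ and let $\varepsilon\downarrow0$. Then $d\to0$ and $d=o(m)$. By (\ref{gap}), every limit point of $x_\varepsilon$ lies in $\Act$, which proves (i). For small $\varepsilon$ the left side of (\ref{second}) is at most $-d\,\omega(d)$, and it equals
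\[
\int_0^{2d}e\cdot\big[\nabla u(x_\varepsilon+se)-\nabla u(x_\varepsilon+(s-2d)e)\big]\dd s.
\]
Hence there are two points at distance $2d$ at which the gradients differ by at least $\omega(d)/2\ge\omega(2d)/4$. This proves (iii).
\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:sharp}}
Taking $f$ to depend on $x_1$ only, we may assume that $n=1$. Let $\vartheta(x):=\E_x\int_0^\tau e^{-rt}\dd t$, where $\tau$ is the exit time from $(0,\infty)$. This function is bounded and vanishes on $(-\infty,0]$. On $(0,\infty)$ it is smooth and satisfies $A\vartheta=1$. It is classical that $\vartheta\in C^{0,\alpha/2}(\R)$ and that $\vartheta(x)$ is comparable to $x^{\alpha/2}$ as $x\downarrow0$; see \cite[Chapter VIII]{Be} and \cite[Chapter 2]{FR}.

Put $v(x):=\int_0^x\vartheta$. Since $1<\alpha<1+\alpha/2$, the function $Av$ is continuous on $\R$. Off the origin it is smooth, with derivative $A\vartheta$. As $A\vartheta\le0$ on $(-\infty,0)$, we can write
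\[
Av(x)=Av(0)+x+\pi(x),
\]
where $\pi\ge0$ is continuous, vanishes on $[0,\infty)$ and is smooth off the origin.

Take $P(y)=y^2$ in Section~\ref{sec:well}. Then $0$ is simple for $w$. By Lemma~\ref{lem:ift}, $\psi$ is smooth and less than $B_*$ on $\Ball_{3\rho}$ for some $\rho<\delta$. Let $\zeta$ be a cutoff supported in $\Ball_{3\rho}$ and equal to $1$ on $\Ball_{2\rho}$. Let $\zeta_1$ be a cutoff supported in $\Ball_{2\rho}$ and equal to $1$ near $0$. Define
\[
u:=w+\zeta\psi-\varepsilon\zeta_1v,\qquad f:=Au+\varepsilon\zeta_1\pi,
\]
with $\varepsilon>0$ so small that $u\ge w$. Near $0$ we have
\[
A(\zeta_1v)-\zeta_1\pi=Av(0)+x-A((1-\zeta_1)v),
\]
which is smooth. Away from $0$, the compactly supported functions $u$ and $\zeta_1\pi$ are smooth. Hence $f\in C_b^\infty$.

By (\ref{well}), $u\le\psi\le\M u$, with equality on $[-2\rho,0]$. Moreover $Au\le f$, with equality outside $[-2\rho,0]$. So $u$ is the value function for $f$, by Proposition~\ref{prop:dp}. Near $0$ we have $u'=\psi'-\varepsilon\vartheta$, which is not H\"older continuous of any order above $\alpha/2$.
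\hfill$\Box$

\appendix
\section{Proofs of the preliminary estimates}

\subsubsection*{Proof of Lemma~\ref{lem:semi}}
The argument is that of \cite[Section 5.2]{BEM}; we check that (H1)--(H3) suffice. The function $u$ is at least $\inf f/r$. It is at most the cost of never intervening, which is finite for large $r$, and bounded if $f$ is bounded.

Fix a control $V$ with $J_x[V]<\infty$. Let $X^0$ and $X^\pm$ be the controlled processes started from $x$ and $x\pm h$. The impulses cancel in
\[
D:=X^+-X^-,\qquad F:=X^++X^--2X^0.
\]
Let $\varphi$ be $b$, $\sigma$ or $j$, with differences of $j$ measured in $L^2(\nu)$. Comparing with the value of $\varphi$ at $(X^++X^-)/2$ and using (H1), we have
\[
|\varphi(X^+)-\varphi(X^-)|\le C|D|,\qquad|\varphi(X^+)+\varphi(X^-)-2\varphi(X^0)|\le C(|F|+|D|^2).
\]
Since $\nu(Z_1)<\infty$, compensating the large jumps of $D$ and $F$ adds drifts that obey the same bounds. By It\^o's formula, the drift of $|D|^4$ is at most $C|D|^4$, where the jumps contribute at most $C|D|^4\int(C_j^2+C_j^4)\dd\nu$. The drift of $|F|^2$ is at most $C(|F|^2+|D|^4)$. Localization and Gronwall's inequality give
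\[
\E\big[|D_t|^4+|F_t|^2\big]\le16e^{\kappa t}|h|^4,
\]
with $\kappa$ independent of $V$, and $\kappa=0$ for a L\'evy process. The same argument bounds the difference of any two solutions, which gives the Lipschitz continuity of $u$. By (H3), $f(X^+)+f(X^-)-2f(X^0)\le C(|D|^2+|F|)$. Hence, for $r>\kappa/2$,
\[
u(x+h)+u(x-h)\le J_{x+h}[V]+J_{x-h}[V]\le2J_x[V]+C|h|^2.
\]
Minimizing over $V$ gives the semiconcavity.

\subsubsection*{Proof of Lemma~\ref{lem:test}}
We may assume that $\phi(x)=u(x)$ and that $\phi\ge u$ near $x$. Let $\zeta$ be a radially nonincreasing cutoff supported in $\Ball_2$ and equal to $1$ on $\Ball_1$. For small $\delta$ put
\[
\phi_\delta:=u+\zeta\big((\cdot-x)/\delta\big)(\phi-u).
\]
Then $\phi_\delta\in\Lip$, $\phi_\delta\ge u$ on $\R^n$, and $\phi_\delta=\phi$ on $\Ball_\delta(x)$. By mollification, Dynkin's formula holds for $\phi_\delta$ up to the exit time $\tau$ from $\Ball_{\delta/2}(x)$. Together with $Au\le f$, it gives
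\[
\E_x\int_0^{t\wedge\tau}e^{-rs}(f-A\phi_\delta)(X_s)\,\dd s\ge0.
\]
The function $A\phi_\delta$ is continuous near $x$. Dividing by $t$ and letting $t\downarrow0$, we obtain
\[
\LD\phi(x)+I\phi_\delta(x)\ge ru(x)-f(x).
\]
As $\delta\downarrow0$, the integrands in $I\phi_\delta(x)$ are integrable and decrease to $\Delta$. Monotone convergence gives both $\Delta\in L^1(\nu)$ and the stated inequality. At a local minimum in $\Con$ the proof is the same, with the inequalities reversed.

\subsubsection*{Proof of Lemma~\ref{lem:holder}}
The integral over $Z_1$ is Lipschitz in $x$, because $\int_{Z_1}(1+C_j)\dd\nu<\infty$. For $x,x'\in\Ball_R$ and $|k|\le1$, put
\[
\Delta(x,k):=v(x+k)-v(x)-\nabla v(x)\cdot k=\int_0^1[\nabla v(x+sk)-\nabla v(x)]\cdot k\,\dd s.
\]
Then $|\nabla_k\Delta|\le C|k|$, and
\[
|\Delta(x,k)-\Delta(x',k)|\le C|k|\min\{|k|,|x-x'|\}\le C|k|^\gamma|x-x'|^{2-\gamma}.
\]
For $z\in Z_0$ it follows that
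\[
|\Delta(x,j(x,z))-\Delta(x',j(x',z))|\le Cj_0(z)^\gamma|x-x'|^{2-\gamma}+Cj_0(z)C_j(z)|x-x'|.
\]
The first coefficient is integrable on $Z_0$ by assumption, and the second by the Cauchy--Schwarz inequality.

\end{document}
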